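\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bA}{\mathbf A}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\title{Sharp edge-spectral supersaturation for cycles of all lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\rho(G)$ for the spectral radius of a graph $G$, and put
$g_k(m)=\frac12\bigl(k-1+\sqrt{4m-k^2+1}\bigr)$. For fixed $k$ and large $m$,
an $m$-edge graph with $\rho(G)>g_k(m)$ has cycles of all lengths from $3$ to
$2k+2$, as conjectured by Zhai, Lin and Shu. The asymptotically minimum numbers
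of cycles of the two largest lengths were found recently, again for fixed $k$.

We solve the counting problem for all lengths at once and for every unbounded
spectral surplus of smaller order than $\sqrt m$. If $k\to\infty$ and
$k=o(\sqrt m)$, then, uniformly in $\ell$, the minimum number of $\ell$-cycles
is attained up to a factor $1+o(1)$ by a complete split graph. A single split
graph is optimal for all odd lengths simultaneously. For even lengths the
optimal graph changes: when $k=o(m^{1/3})$, a clique is optimal up to length
$\sqrt{8k\log2}$, and the split graph with $k+1$ dominating vertices is optimal
beyond it. It follows that the formula of Liu, Lou and Sun for $C_{2k+1}$ stays
valid for $k=o(m^{1/3})$ and fails at that scale, and we give the formula that
replaces it for all $k=o(\sqrt m)$. The proof rests on a bound for the largest
Perron entry and on a regeneration structure for the Perron random walk.
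\end{abstract}

\section{Introduction}

Nosal \cite{Nosal} proved that a graph with $m$ edges and spectral radius
$\rho(G)>\sqrt m$ has a triangle. Longer cycles appear as the spectral radius
rises further, and the relevant thresholds are
$$
g_k(m):=\frac{k-1+\sqrt{4m-k^2+1}}{2}.
$$
Zhai, Lin and Shu \cite{ZLS} conjectured, and Li, Zhai and Shu \cite{LZS}
proved, that for fixed $k$ and large $m$ the condition $\rho(G)>g_k(m)$ forces a
cycle of each length $\ell$ with $3\le\ell\le2k+2$. No longer cycle is forced.
The corresponding supersaturation problem is to find the least possible number
$N(C_\ell,G)$ of cycles of each of these lengths.

Counting under spectral conditions goes back to Bollob\'as and Nikiforov
\cite{BN}. Ning and Zhai \cite{NZ} found the minimum number of triangles at
Nosal's threshold, and Chen, Li and Tang \cite{CLT} showed that there are always
at least $m(\rho(G)-\sqrt m)$ triangles. For fixed $k$, Li, Lin, Liu and Zhang
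\cite{LLLZ} obtained the sharp constant for $C_{2k+2}$, and Fang, Lin and Zhai
\cite{FLZ} obtained the order of magnitude for $C_{2k+1}$. Liu, Lou and Sun
\cite{LLS} then proved that, for every fixed $k\ge2$,
\begin{equation}\label{eq:LLS}
\min_{\substack{e(G)=m\\ \rho(G)>g_k(m)}}N(C_{2k+1},G)
=(1+o(1))\,\lceil k^2/2\rceil\,(k-1)!\,\Bigl(\frac{m}{k+1}\Bigr)^k .
\end{equation}
For graphs of given order, see \cite{CL} for the number of odd cycles of fixed
length and \cite{KLSWZ,NZlong} for the existence of long cycles.

In all of these counting results the length is fixed, although the lengths forced
by the spectral radius can be of order $\sqrt m$. The restriction is tied to the
method. Spectral moments count closed walks, and this is useful as long as most
closed walks are cycles. In the extremal graphs below, the proportion of closed
$\ell$-walks that are cycles is exponentially small in $\ell^2/k$. To compare two
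graphs up to a factor $1+o(1)$, one must therefore control the probability of a
rare event to that precision.

We carry out this comparison for all lengths. Let $k\ge2$, $m\ge16k^2$ and
$g=g_k(m)$. For an integer $r$ with $k+1\le r\le g+1$, put
$t_r=\lfloor g(g-r+1)/r\rfloor+1$. Let $S_r$ be the split graph $K_r\vee I_{t_r}$
together with as many isolated edges as are needed to reach $m$ edges.
Proposition~\ref{prop:split} shows that $S_r$ exists and that $\rho(S_r)>g$. The
last member of this family is a clique with isolated edges.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is $\delta>0$ with the following property. Let
$1/\delta\le k\le\delta\sqrt m$, and let $G$ be a graph with $m$ edges and
$\rho(G)>g_k(m)$. Then, for every $\ell\ge3$,
$$
N(C_\ell,G)\ge(1-\varepsilon)\min_r N(C_\ell,S_r).
$$
If $\ell$ is odd, or if $\ell\ge\sqrt k/\delta$, then
$$
N(C_\ell,G)\ge(1-\varepsilon)N(C_\ell,S_{k+1}).
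$$
\end{theorem}

Both bounds are asymptotically best possible, since every $S_r$ satisfies the
hypothesis. An exact formula for $N(C_\ell,S_r)$ is given in \eqref{eq:NJ}.
Write $(z)_j=z(z-1)\cdots(z-j+1)$. The case $\ell=2k+1$, together with
\eqref{eq:LLS} for bounded $k$, gives the following.

\begin{corollary}\label{cor:odd}
If $2\le k=o(\sqrt m)$, then
$$
\min_{\substack{e(G)=m\\ \rho(G)>g_k(m)}}N(C_{2k+1},G)
=(1+o(1))\,\lceil k^2/2\rceil\,(k-1)!\,
\left(\frac{m-\binom k2}{k+1}\right)_{\!k}.
$$
\end{corollary}

This is the expression in \eqref{eq:LLS} multiplied by
$\exp(-(1+o(1))k^3/m+o(1))$. The range $k=o(\sqrt m)$ in the corollary cannot be
enlarged; see Remark~\ref{rem:range}. Even cycles exhibit a phase transition.

\begin{corollary}\label{cor:even}
If $k\to\infty$, $k=o(m^{1/3})$, and $\ell\ge4$ is even with $\ell=O(\sqrt k)$,
then
$$
\min_{\substack{e(G)=m\\ \rho(G)>g_k(m)}}N(C_\ell,G)
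=(1+o(1))\min\bigl\{1,\,2e^{-\ell^2/(8k)}\bigr\}\,\frac{m^{\ell/2}}{2\ell}.
$$
\end{corollary}

Two ranges are not settled here. We do not determine the asymptotic minimum when
$k$ has order $\sqrt m$, and for bounded $k$ we add nothing to the known results.

Here is an outline of the proof. Every entry of a unit Perron vector of $G$ is
$O(k^{-1/2})$, and we distinguish two cases according to whether this order is
attained. If it is, then $G$ is within $O((r-k)\sqrt m)$ edges of a split graph
with $r$ dominating vertices, where $k+1\le r=O(k)$. For very short and very long
cycles we count inside this structure. For intermediate lengths the remaining
edges cannot be discarded, because their small contribution to $\rho(G)$ is
raised to the power $\ell$. We then cut the Perron random walk into independent
blocks and compare its probability of being self-avoiding with the corresponding
probability for $S_{k+1}$. If all Perron entries are $o(k^{-1/2})$, then
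collisions are much rarer than in $S_{k+1}$, and less precise estimates suffice.

Section~2 collects the tools and counts cycles in split graphs. Section~3 deals
with the two cases, and Section~4 deduces the results stated above.

\section{Preliminaries}

Graphs are finite and simple, and $\dist(F,F')=|E(F)\triangle E(F')|$. We write
$\bA$ for the adjacency matrix of $G$ and
$\rho=\lambda_1\ge\dots\ge\lambda_n$ for its eigenvalues. The symbol
$\|\cdot\|$ denotes the Euclidean norm of a vector or the operator norm of a
matrix. We fix a nonnegative unit Perron vector $x$ supported on one component,
and put $\pi=\max_v x_v^2$.

Unless stated otherwise, we work with a sequence of graphs and parameters such
that
\begin{equation}\label{eq:standing}
k\to\infty,\qquad k=o(\sqrt m),\qquad 3\le\ell\le2k+2,\qquad e(G)=m,\qquad
\rho>g:=g_k(m).
\end{equation}
Asymptotic notation refers to this sequence. The letters $c,C$ denote positive
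constants, which may depend on the sequence and may change from line to line. Put
$$
\zeta=\frac{\ell}{k},\qquad \Lambda=\frac{\ell k}{\sqrt m}.
$$
Since $g^2-(k-1)g=m-\binom k2$, we have $g=\sqrt m+O(k)$ and
\begin{equation}\label{eq:surplus}
\rho^2-(k-1)\rho>m-\binom k2,\qquad
1-\frac m{\rho^2}\ge(1-o(1))\frac{k}{\sqrt m}.
\end{equation}
In particular $m\le\rho^2\le2m=\sum_j\lambda_j^2$.

\begin{lemma}[Stanley \cite{Stanley}]\label{lem:stanley}
Every graph $F$ satisfies $2e(F)\ge\rho(F)(\rho(F)+1)$.
\end{lemma}

\begin{lemma}\label{lem:perturb}
Let $\bA_0$ be a symmetric matrix with exactly one positive eigenvalue, and let
$x^0\ge0$ be a unit eigenvector for it. Then
$\|x-x^0\|\le2\|\bA-\bA_0\|/\rho$.
\end{lemma}

\begin{proof}
Since $(\rho I-\bA_0)x=(\bA-\bA_0)x$, the component of $x$ orthogonal to $x^0$
has norm at most $\|\bA-\bA_0\|/\rho$. Moreover $\langle x,x^0\rangle\ge0$.
\end{proof}

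The next lemma is an elementary linear form of edge-spectral stability; compare
\cite{LLZ}.

\begin{lemma}\label{lem:rectangle}
Let $F$ be a bipartite graph with $e\ge1$ edges and spectral radius $\sigma$.
There are subsets $A,B$ of its two sides with
$\dist(F,K_{A,B})\le4(e-\sigma^2)$.
\end{lemma}

\begin{proof}
Write each edge with its end in the first side first. Call an ordered pair of
edges $(uv,u'v')$ closed if $uv'$ and $u'v$ are edges, and open otherwise. If
$M$ is the biadjacency matrix, there are $\tr((MM^\top)^2)\ge\sigma^4$ closed
pairs, so there are at most $2e(e-\sigma^2)$ open pairs. For an edge $uv$,
compare $F$ with $K_{N(v),N(u)}$. An extra edge $u'v'$ of $F$ gives the open pair
$(uv,u'v')$, and a missing edge $u'v'$ gives the open pair $(uv',u'v)$. Each open
pair arises at most once in each way. Now average over $uv$.
\end{proof}

Our bound on Perron entries is a variant of the usual double counting at a vertex
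of largest Perron weight, used for instance in \cite{CLT}.

\begin{lemma}\label{lem:deloc}
Let $F$ be a graph with adjacency matrix $\bA_F$, and let $y\ge0$ have largest
entry $1$. If $\bA_Fy\ge\theta y$ with $\theta\ge0$, then
$$
0\le\sum_{uv\in E(F)}(1-y_u)(1-y_v)\le e(F)-\theta^2+\tfrac12\rho(F)\|y\|^2 .
$$
\end{lemma}

\begin{proof}
The sum equals $e(F)-\mathbf 1^\top\bA_Fy+\frac12y^\top\bA_Fy$. The hypothesis at
a largest entry gives $\sum_vy_v\ge\theta$, so
$\mathbf 1^\top\bA_Fy\ge\theta^2$.
\end{proof}

Taking $y=x/\sqrt\pi$, and using $\rho=x^\top\bA x\le2m\pi$, we obtain
\begin{equation}\label{eq:pi}
\frac1{2\sqrt m}\le\pi\le\frac{\rho}{2(\rho^2-m)}=O(1/k).
\end{equation}

\begin{lemma}\label{lem:second}
Suppose that $\lambda_2\ge0.9\rho$, and let $y\perp x$ be a unit eigenvector for
$\lambda_2$. Then $\max_vy_v^2=O(\pi)$, and $G$ has a subgraph with at most $m/2$
edges and spectral radius at least $\lambda_2$.
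\end{lemma}

\begin{proof}
Let $F$ be the subgraph induced by $\{y>0\}$ or by $\{y<0\}$. If $F$ is nonempty,
then $\bA_F|y|\ge\lambda_2|y|$ on $F$, so $\rho(F)\ge\lambda_2$. If one of the
two sets is empty, the other is disjoint from the support of $x$. In either case
we get two disjoint subgraphs of spectral radius at least $\lambda_2$, which
proves the second assertion. Each of them has at least $\lambda_2^2/2\ge0.4m$
edges, hence at most $0.6m$ edges. Lemma~\ref{lem:deloc} now gives
$y_v^2\le\rho/(2(0.81m-0.6m))$, which is $O(\pi)$ by \eqref{eq:pi}.
\end{proof}

The \emph{Perron walk} (Parry \cite{Parry}) moves from $u$ to a neighbour $v$
with probability $x_v/(\rho x_u)$. It is reversible with stationary law
$(x_v^2)$. In stationarity it follows a given walk $v_0\cdots v_j$ with
probability $x_{v_0}x_{v_j}\rho^{-j}$. In any graph with $\rho^2\ge e(G)$, the
stationary walk $(X_j)$ satisfies
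\begin{equation}\label{eq:collision}
\PP(X_0=X_d)\le\pi\,\tr(\bA^d)\,\rho^{-d}\le2\pi\qquad(d\ge1).
\end{equation}
The following lemma will keep track of the parity of a walk.

\begin{lemma}\label{lem:parity}
Let $0<p=o(1)$. A particle starts at $0$ and makes jumps of integer length at
least $2$ until it reaches or passes $\ell$. Suppose that, uniformly over all
histories, the next jump has length $3$ with probability $(1+o(1))p$, and has
length $j\ge4$ with probability at most $b_j$, where $\sum_jjb_j=o(1)$ and
$\sum_{j\text{ odd}}b_j=o(p)$. Then the particle lands on $\ell$ with probability
$\frac12(1+(-1)^\ell e^{-p\ell})+o(1)$.
\end{lemma}

\begin{proof}
Put $a(d)=e^{-p\max\{d,0\}}$ and $F(d)=(-1)^da(d)$. Suppose that the remaining
distance is $d\ge1$, and let $p'$ be the probability of a jump of length $3$. The
expected change of $F$ in the next jump is, in absolute value, at most
$$
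|(1-p')F(d-2)+p'F(d-3)-F(d)|+\sum_{j\ge4}b_j\bigl(a(d-j)-a(d-2)\bigr)
+2a(d-2)\sum_{j\text{ odd}}b_j .
$$
The first term is $o(p)a(d)$ for $d\ge3$ and $O(p)$ for $d\le2$. Also
$\sum_{d\ge1}a(d-2)=O(1/p)$ and $\sum_{d\ge1}(a(d-j)-a(d-2))=j-2$. Each $d$
occurs at most once, so the final value of $F$ has expectation $F(\ell)+o(1)$.
The particle passes $\ell+1$ with probability at most $O(p)+\sum_jjb_j=o(1)$.
Since $F(0)=1$ and $F(-1)=-1$, the lemma follows.
\end{proof}

We end this section with the construction. Consider an $\ell$-cycle of
$K_r\vee I_t$ with $J$ edges in $K_r$. It has $i=(\ell-J)/2$ vertices in $I_t$
and $h=(\ell+J)/2$ vertices in $K_r$. If $i\ge1$, the latter form $i$ nonempty
runs. Hence the number of such cycles is
\begin{equation}\label{eq:NJ}
N_J=\frac1{2i}\binom{h-1}{i-1}(r)_h(t)_i\quad(J<\ell),\qquad
N_\ell=\frac{(r)_\ell}{2\ell}.
\end{equation}
Thus $N(C_\ell,S_r)=\sum_JN_J$, where $t=t_r$ and $J\equiv\ell\pmod2$.

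\begin{proposition}\label{prop:split}
For $k\ge2$, $m\ge16k^2$ and $k+1\le r\le g+1$, the graph $S_r$ exists and
$\rho(S_r)>g$. Assume also \eqref{eq:standing} and $r=O(k)$, and put
$\Lambda_r=\ell r/\sqrt m$. Then the following hold.
\begin{enumerate}
\item[(i)] $N(C_\ell,S_r)\le e^{\Lambda_r}N_{J_0}$, where $J_0\in\{0,1\}$ has the
parity of $\ell$. If $J^*/(1+\Lambda)\to\infty$, the terms with $J>J^*$ form an
$o(1)$ fraction of $N(C_\ell,S_r)$.
\item[(ii)] We have
$$
N(C_\ell,S_r)\le(1+o(1))\frac{g^\ell}{2\ell}
\bigl(1+(-1)^\ell e^{-\Lambda_r}\bigr)e^{-\ell(\ell-2)/(8r)},
$$
with asymptotic equality if $\ell^2=O(k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $t=t_r$. The spectral radius of $K_r\vee I_t$ is the positive root of
$z^2-(r-1)z=rt$, and $g(g-r+1)<rt\le g(g-r+1)+r$. So this root exceeds $g$, and
$$
\binom r2+rt\le m-(r-k)\Bigl(g-\frac{r+k-1}2\Bigr)+r\le m,
$$
because $g-(r+k-1)/2\ge(g-k)/2\ge k+1$.

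For (i), use $ih\le\ell^2/4$ and $t=(1+o(1))m/r$. Whenever $N_J>0$,
$$
\frac{N_{J+2}}{N_J}=\frac{ih(r-h)}{(J+1)(J+2)(t-i+1)}
\le\frac{\Lambda_r^2}{(J+1)(J+2)}.
$$
Both assertions follow.

For (ii), let $\rho_r$ be the positive root of $z^2=rz+rt$. Then
$\rho_r=g+O(1)$, so $\rho_r^\ell=(1+o(1))g^\ell$. Replace the falling factorials
in \eqref{eq:NJ} by powers. Then $2\ell\sum_JN_J$ becomes the number of closed
$\ell$-walks in $K_r\vee I_t$ with a loop at each vertex of $K_r$, which is
$$
\rho_r^\ell+(r-\rho_r)^\ell=(1+o(1))g^\ell\bigl(1+(-1)^\ell e^{-\Lambda_r}\bigr).
$$
Since $h\ge\ell/2$, we have $(r)_h/r^h\le e^{-\ell(\ell-2)/(8r)}$, which gives
the upper bound. Now let $\ell^2=O(k)$. Equality is clear for bounded $\ell$. If
$\ell\to\infty$, the ratio estimate applies to both sums and allows us to keep
only terms with $J=o(\ell)$. For these terms $(t)_i/t^i=1-o(1)$ and
$(r)_h/r^h=e^{-\ell^2/(8r)+o(1)}$.
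\end{proof}

\begin{remark}\label{rem:range}
Let $k/\sqrt m$ tend to a constant in $(0,1/4)$, and put
$T_0=(m-\binom k2)/(k+1)$. Then $t_{k+1}\le T_0-2$, so
$N(C_{2k+1},S_{k+1})=\frac12(k+1)!\,(t_{k+1})_k$ is smaller than the expression
in Corollary~\ref{cor:odd} by a factor bounded away from $1$.

The intermediate graphs $S_r$ are needed in Theorem~\ref{thm:main}. Let
$k\sim m^{1/3}$ and $r\sim yk$, and let $\ell\sim m^{1/6}$ be even. Then
$2\ell N(C_\ell,S_r)/g^\ell\to(1+e^{-y})e^{-1/(8y)}$. This limit exceeds $1$ at
$y=1$ and is less than $1$ for large $y$, whereas the clique gives $1$.
\end{remark}

From now on we write $R=k+1$, $T=t_R$, $S=S_R$ and $\rho_*=\rho_R$. Thus
\begin{equation}\label{eq:model}
\rho_*^2=R\rho_*+RT,\qquad RT=m-\tbinom k2+O(\sqrt m),\qquad
\rho_*^\ell=(1+o(1))g^\ell .
\end{equation}

\section{The two Perron cases}

By \eqref{eq:pi}, after passing to a subsequence we have either
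$\pi=\Theta(1/k)$ or $\pi=o(1/k)$. We begin with the first case, which contains
the graph $S$. Here we need a structural description whose error decreases as the
number of dominating vertices approaches $k$.

\begin{lemma}\label{lem:structure}
Suppose that $\pi\ge c/k$. Then there are sets $A\subseteq W\subseteq V(G)$ and
$B\subseteq V(G)\setminus W$ such that, with $r=|A|$, $t=|B|$,
$\alpha=2e(G[A])/r$ and $\gamma=(r-k)/\sqrt m$, the following hold.
\begin{enumerate}
\item[(i)] $k+1\le r=O(k)$ and $\alpha\ge(1-o(1))k$.
\item[(ii)] Each vertex of $A$ has at most $t/8$ non-neighbours in $B$, and $A$
spans $O(k(r-k))$ non-edges. The distance from $G$ to the split graph
$K_r\vee I_t$ on $A\cup B$ is $O(\gamma m)$.
\item[(iii)] The sum of $2x_ux_v$ over the edges $uv$ of $G[W]$ and of $G-W$ is
$\alpha/2+o(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\epsilon=(k/\sqrt m)^{1/4}$ and
$$
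U=\{v:x_v\ge\sqrt\pi/2\},\qquad W=\{v:x_v\ge\epsilon\sqrt\pi\}.
$$
Then $|U|\le4/\pi=O(k)$ and $|W|\le1/(\epsilon^2\pi)=O(\epsilon^2\sqrt m)$. By
Lemma~\ref{lem:deloc}, $e(G-U)\le2\rho/\pi=O(k\sqrt m)$. With respect to $W$ and
its complement, write
$$
\bA=\begin{pmatrix}H&M\\ M^\top&D\end{pmatrix},\qquad x=\binom{x'}{x''},
$$
and let $e_H,e_M,e_D$ be the corresponding numbers of edges. The norms of $H$,
of $D$ and of the adjacency matrix of $G-U$ are all $o(\rho)$. The eigenvalue
equation therefore shows that the restriction of $x$ to $W\setminus U$ has norm
$o(1)$. Hence
$\|x'\|_1\le\sqrt{|U|}+o(\sqrt{|W|})=o(1/(\epsilon\sqrt\pi))$.

We first show that the edges of $D$ contribute little to $\rho$. Put
$z=M^\top x'/\rho$, so that $x''=z+Dx''/\rho$. The entries of $z$ are at most
$\|x'\|_1/\rho$, and $Dz\le Dx''\le\rho x''$ entrywise. Therefore
$$
\|Dz\|^2\le\|Dz\|_\infty\|Dz\|_1\le2\epsilon\sqrt\pi\,\|x'\|_1e_D=o(e_D),\qquad
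z^\top Dz\le\frac{2e_D|W|}{\rho^2}=o(e_D/\rho).
$$
As $Dx''=(I-D/\rho)^{-1}Dz$, it follows that
\begin{equation}\label{eq:D}
x''^\top Dx''=z^\top Dz+\rho^{-1}(Dz+Dx'')^\top Dx''=o(e_D/\rho).
\end{equation}

Let $\alpha_0$ and $\delta_0$ be the Rayleigh quotients of $H$ at $x'$ and of $D$
at $x''$. Then
$$
(\rho-\alpha_0)\|x'\|^2=x'^\top Mx''=(\rho-\delta_0)\|x''\|^2 .
$$
So $\|x'\|^2$ and $\|x''\|^2$ tend to $1/2$, and
$(\rho-\alpha_0)(\rho-\delta_0)\le\|M\|^2$. By \eqref{eq:D} we have
$\rho\delta_0\le e_D/2$, and thus
$$
\rho^2-\alpha_0\rho\le m-e_H-q,\qquad q:=e_D/2+e_M-\|M\|^2\ge0 .
$$
Combining this with \eqref{eq:surplus} and $2e_H\ge\alpha_0(\alpha_0+1)$ from
Lemma~\ref{lem:stanley} gives
$$
(\alpha_0-k+1)\Bigl(\rho-\frac{\alpha_0+k}2\Bigr)>q .
$$
Since $\alpha_0\le|W|-1=o(\rho)$, we conclude that $\alpha_0>k-1$, that
$|W|\ge k+1$, and that $q\le(|W|-k)\rho=o(m)$.

By Lemma~\ref{lem:rectangle}, the bipartite graph given by $M$ is within distance
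$4q$ of some $K_{W_1,B}$ with $W_1\subseteq W$. Then
$t=|B|\ge(1-o(1))m/|W|\ge c\sqrt m/\epsilon^2$. By the Cauchy--Schwarz
inequality, each $v\in W$ has degree at least
$\rho^2x_v^2\ge c\sqrt m/\epsilon^2$, which is much larger than $|W|$. Let $A$
consist of the vertices of $W_1$ with at most $t/8$ non-neighbours in $B$. Each
vertex of $W\setminus A$ accounts for at least $c\sqrt m/\epsilon^2$ of the at
most $4q$ changes. Hence $|W\setminus A|=O(\epsilon^2(|W|-k))$. Consequently
$r-k=(1-o(1))(|W|-k)>0$ and $q=O(\gamma m)$. Note also that
$|W_1\setminus A|\,t\le32q$.

Let $\bA_0$ be the adjacency matrix of the split graph on $A\cup B$, with
diagonal entries $1$ on $A$. It differs from $\bA$ in $O(q+|W|^2)=o(m)$ entries.
Its Perron vector $x^0$ has entries $(1+o(1))/\sqrt{2r}$ on $A$ and
$(1+o(1))/\sqrt{2t}$ on $B$, and $\|x-x^0\|=o(1)$ by Lemma~\ref{lem:perturb}.
Since $x$ has norm $o(1)$ on $A\setminus U$, we get $r\le(1+o(1))|U|=O(k)$. Hence
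$\|H\|\le|W|=O(k)$ and $x'^\top Hx'=\alpha/2+o(k)$. This proves (i), and together
with \eqref{eq:D} it proves (iii).

Finally, each $u\in A$ has at least $7t/8$ neighbours in $B$. So
$\rho x_u\ge c\sqrt t$, that is, $x_u\ge c/\sqrt k$. The sum of $2x_ux_v$ over
the non-edges of $G[W]$ is at most $(|W|-1-\alpha_0)\|x'\|^2\le|W|-k$. Thus $A$
spans $O(k(r-k))$ non-edges. Also $O(k(r-k))$ edges of $G[W]$ meet
$W\setminus A$. Since $k(r-k)\le\gamma m$, this proves (ii).
\end{proof}

We keep this notation, including $\bA_0$ and $x^0$, throughout the first case.
For $u\in A$, let $\mu_u$ be its number of non-neighbours in $B$, and put
$f_u=1-2\mu_u/t\in[3/4,1]$. Set $f_u=0$ for $u\notin A$. For $u,v\in A$, let
$c_{uv}\ge t-\mu_u-\mu_v$ be the number of their common neighbours in $B$. By
Lemma~\ref{lem:structure}(ii), \eqref{eq:model} and $\ell=o(t)$,
\begin{equation}\label{eq:basic}
rt=RT(1+O(\gamma)),\qquad \sum_{u\in A}(1-f_u)=O(\gamma k),\qquad
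c_{uv}-j\ge(t-j)f_uf_v\quad(0\le j\le\ell).
\end{equation}
Having $r$ rather than $R$ dominating vertices makes repetitions less likely. The
gain is measured by
$$
\Gamma=\frac{\ell(\ell-2)}8\Bigl(\frac1R-\frac1r\Bigr)\ge c\,\zeta^2(r-k-1).
$$
Indeed, $\log(1-j/r)-\log(1-j/R)\ge j/R-j/r$ for $0\le j<R$, and
$1/t-1/T=O(\gamma/\sqrt m)$. So for $\ell/2\le h\le R$ and $i\le\ell$,
\begin{equation}\label{eq:gain}
\frac{(r)_h(t)_i}{r^ht^i}\ge\frac{(R)_h(T)_i}{R^hT^i}\,
\exp\bigl(\Gamma-O(\ell^2\gamma/\sqrt m)\bigr).
\end{equation}

\begin{proposition}\label{prop:direct}
Suppose that $\pi\ge c/k$, and that either $\Lambda=o(1)$ or $\ell\ge ck$. Then
$N(C_\ell,G)\ge(1-o(1))N(C_\ell,S)$.
\end{proposition}

\begin{proof}
Let $N_J$ be the terms \eqref{eq:NJ} for $S$. Fix $J$ with $i\ge1$ and $h\le R$.
Let $N_J'$ count the $\ell$-cycles of $G[A\cup B]$ with $J$ edges in $A$ and none
in $B$. Fix one of the $\binom{h-1}{i-1}$ ways to divide $h$ positions into $i$
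runs. Call a sequence of $h$ distinct vertices of $A$ valid if each run is a path
in $G$, and give it weight $\prod f_u^2$. By \eqref{eq:basic}, the vertices of
$B$ can be inserted into a valid sequence in at least $(t)_i\prod f_u^2$ ways.
Each cycle arises $2i$ times. Suppose that, for every division into runs, the
valid sequences have total weight at least $\kappa(r)_h$. Then \eqref{eq:basic}
and \eqref{eq:gain} give
\begin{equation}\label{eq:term}
N_J'\ge\kappa\,(r/R)^J\exp\bigl(\Gamma-O(\ell\gamma)\bigr)N_J .
\end{equation}
We always fill the runs with at least two vertices first. They use at most $2J$
vertices, and below $J=o(k)$. The other positions are then filled uniformly at
random without repetition. By Jensen's inequality and \eqref{eq:basic}, their
expected weight is at least $e^{-O(\ell\gamma)}$.

\smallskip
\noindent\textbf{Case 1: $\Lambda=o(1)$, or both $\ell\ge ck$ and $r-k\ge ck$.}
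Take $J=J_0$. For $J=0$ we have $\kappa=e^{-O(\ell\gamma)}$. For $J=1$, the
ordered edges of $G[A]$ have total weight at least
$\alpha r-O(\gamma k^2)\ge(1-o(1))Rr$, so we may take
$\kappa=(1-o(1))(R/r)e^{-O(\ell\gamma)}$. Since $\ell\gamma=O(\Lambda)$,
inequality \eqref{eq:term} and Proposition~\ref{prop:split}(i) yield
$$
N(C_\ell,G)\ge(1-o(1))e^{\Gamma-O(\Lambda)}N(C_\ell,S).
$$
This suffices if $\Lambda=o(1)$. Otherwise $\Gamma\ge ck$ and $\Lambda=o(k)$, and
it suffices again.

\smallskip
\noindent\textbf{Case 2: $\ell\ge ck$ and $r-k=o(k)$.}
By Proposition~\ref{prop:split}(i), we need only consider $J\le J^*$ for some
$J^*=o(k)$. Let $\bar d_u$ be the number of non-neighbours of $u$ in
$A\setminus\{u\}$, and put $z_u=\max\{0,1-4\bar d_u/r\}$. Then
$\Delta:=\sum_{u\in A}(1-f_u^2z_u)=O(r-k)$. Suppose that $j\le2J$ vertices have
been chosen, the last one being $u$. The sum of $f_v^2z_v$ over all unused
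$v\in A$ is at least $r-j-\Delta\ge r/4$. The same sum over the unused neighbours
of $u$ is at least $\max\{0,r-j-\Delta-\bar d_u\}\ge z_u(r-j-\Delta)$. By
backward induction on $j$, the ways to complete the long runs have total weight
at least $z_u\prod_{j'\ge j}(r-j'-\Delta)$, where $j'$ ranges over the unfilled
positions of these runs. At $j=0$ the factor $z_u$ is absent. Hence we may take
$$
\kappa=\exp\bigl(-O(J(r-k)/k+\ell\gamma)\bigr)=e^{-o(r-k)} .
$$
Since $\Gamma\ge c(r-k-1)$, inequality \eqref{eq:term} gives
$N'_J\ge(1-o(1))N_J$ uniformly for $J\le J^*$.

Every subsequence has a further subsequence in one of the two cases, so the proof
is complete.
\end{proof}

For intermediate lengths, the loss $O(\ell\gamma)$ in \eqref{eq:term} can exceed
the gain $\Gamma$. We shall reduce the loss by a factor $\zeta$ by working with
the Perron walk on all of $G$. The walk is cut into independent pieces by the
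splitting technique of Athreya and Ney \cite{AN} and Nummelin \cite{Num}.

Whenever a walk has consecutive vertices $u,b,v$ with $u,v\in A$ and $b\in B$,
\emph{mark} this occurrence of $b$ with probability
$\theta_{uv}=tf_uf_v/c_{uv}\le1$, independently of all other occurrences. A
\emph{block} is a walk $\beta=v_1\cdots v_j$ with $j\ge1$ and $v_1,v_j\in A$. Its
\emph{size} is $L=j+1$, and its weight is
$$
w(\beta)=t\,f_{v_1}f_{v_j}\,\rho^{-L}\prod(1-\theta_{uv}),
$$
where the product is over the triples $u,b,v$ in $\beta$ of the above kind. A
block is \emph{plain} if all its vertices lie in $A$, and \emph{irregular}
otherwise. Let $w_L$ be the total weight of the plain blocks of size $L$. For
$L\ge2$ put
$$
\nu(L)=TR^{L-1}\rho_*^{-L},\qquad \nu'(L)=tr^{L-1}\rho^{-L}.
$$
By \eqref{eq:model}, $\nu$ is a probability distribution with mean
$(2\rho_*-R)/(\rho_*-R)$. Clearly $w_L\le\nu'(L)$.

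\begin{lemma}\label{lem:blocks}
The weight $w$ is a probability distribution on blocks, with the following
properties.
\begin{enumerate}
\item[(i)] $\sum_L4^L\bigl(|\nu(L)-w_L|+\nu'(L)-w_L\bigr)=O(\gamma)$, and
$w_3=(1+o(1))\alpha/\sqrt m$.
\item[(ii)] The sum of $Lw(\beta)$ over irregular blocks is $O(\gamma)$. The
irregular blocks of odd size have total weight $o(k/\sqrt m)$.
\item[(iii)] Let $\xi_v$ be the total weight of the irregular blocks containing
$v$. Then $\sum_v\xi_v=O(\gamma)$ and $\max_v\xi_v=O(1/k)$.
\item[(iv)] The irregular blocks with a repeated vertex have total weight
$O(\sqrt{\gamma/k})$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $u\in A$, the Perron walk goes through a marked vertex to $v\in A$ with
probability $tf_uf_vx_v/(\rho^2x_u)$. This is a function of $u$ times a function
of $v$. Hence the stretches between consecutive marks are independent, and each
starts at $v$ with probability $f_vx_v/\langle f,x\rangle$. Multiplying the
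transition probabilities shows that their common law is $w$. In stationarity a
given position is marked with probability $t\langle f,x\rangle^2/\rho^2$. By the
ergodic theorem,
\begin{equation}\label{eq:mean}
\E_wL=\frac{\rho^2}{t\langle f,x\rangle^2},
\end{equation}
and an event of stationary probability $p$ per position occurs on average at most
$p\,\E_wL$ times per block.

We evaluate \eqref{eq:mean} up to $O(\gamma)$. The matrix $Z=\bA-\bA_0$ has
$O(\gamma m)$ nonzero entries, of which $O(k(r-k))$ lie in $A\times A$. So
$\|Z\|=O(\sqrt{\gamma m})$ and $\|x-x^0\|=O(\sqrt\gamma)$. Let $\rho_0$ be the
positive eigenvalue of $\bA_0$, and let $y^0$ be a unit eigenvector for its
negative eigenvalue. Then $\rho_0^2=r\rho_0+rt$, so $\rho_0=\rho_*(1+O(\gamma))$
by \eqref{eq:basic}. Both $x^0$ and $y^0$ are $O(r^{-1/2})$ on $A$,
$O(t^{-1/2})$ on $B$, and zero elsewhere. Therefore, for $y\in\{x^0,y^0\}$,
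$$
|y^\top Zx|\le|y^\top Zx^0|+\|Z\|\,\|x-x^0\|=O(\gamma\sqrt m).
$$
Now $\langle x^0,x\rangle=1-O(\gamma)$ and $(\rho I-\bA_0)x=Zx$. It follows that
$\rho=\rho_*(1+O(\gamma))$ and $\langle y^0,x\rangle=O(\gamma)$. The vector
$\mathbf 1_A$ lies in the span of $x^0$ and $y^0$, and
$\langle\mathbf 1_A,x^0\rangle^2=r\rho_0/(2\rho_0-r)$. By \eqref{eq:basic},
$$
\langle\mathbf 1_A-f,x\rangle\le\langle\mathbf 1_A-f,x^0\rangle
+\|\mathbf 1_A-f\|\,\|x-x^0\|=O(\gamma\sqrt r).
$$
Substituting in \eqref{eq:mean}, we find
\begin{equation}\label{eq:mean2}
\E_wL=\frac{2\rho_0-r}{\rho_0-r}+O(\gamma)=\sum_LL\nu(L)+O(\gamma)=2+o(1).
\end{equation}

(i) The sequences $\nu$ and $\nu'$ are geometric with ratios $o(1)$. Their first
terms differ by $O(\gamma)$, and so do their ratios. An $O((r-k)/k)$ fraction of
the ordered pairs in $A\times A$ are not edges. Hence
$\nu'(L)-w_L\le C\nu'(L)\bigl(\gamma+(L-2)(r-k)/k\bigr)$. This gives the first
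assertion, because $(r/\rho)(r-k)/k=O(\gamma)$. Also
$w_3=t\rho^{-3}(\alpha r-O(\gamma k^2))$.

(ii) The first assertion follows from (i) and \eqref{eq:mean2}. A block of odd
size is a walk of odd length with both ends in $W$, so it uses an edge of $G[W]$
or of $G-W$. By Lemma~\ref{lem:structure}(iii), such blocks have total weight at
most $\E_wL\cdot(\alpha/2+o(k))/\rho=w_3+o(k/\sqrt m)$.

(iii) The first bound follows from (ii). The second follows from
$\xi_v\le x_v^2\,\E_wL$ and \eqref{eq:pi}.

(iv) Let $d>0$. By (ii), the irregular blocks of size greater than $d$ have total
weight $O(\gamma/d)$. By \eqref{eq:collision}, the blocks that repeat a vertex
within $d$ steps have total weight $O(d/k)$. Take $d=\sqrt{\gamma k}$.
\end{proof}

\begin{proposition}\label{prop:renewal}
Suppose that $\pi\ge c/k$, $\Lambda\ge c$ and $\ell=o(k)$. Then
$$
N(C_\ell,G)\ge e^{\Gamma-o(\Gamma+1)}\,
\frac{1+(-1)^\ell e^{-\ell\alpha/\sqrt m}}{1+(-1)^\ell e^{-\Lambda}}\,N(C_\ell,S).
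$$
\end{proposition}

\begin{proof}
The hypotheses give $\ell\to\infty$ and $\zeta\to0$. Put $\Xi=\ell\gamma\zeta$.
Then $\Xi=(k/\sqrt m)\,\zeta^2(r-k)$, so
\begin{equation}\label{eq:Xi}
\Xi+\sqrt\Xi=o(\Gamma+1).
\end{equation}

\noindent\textbf{Step 1: the graph $S$.}
For $0\le i\le\ell$, put $\Phi(i)=(R)_{\ell-i}(T)_i/(R^{\ell-i}T^i)$. Then
$\Phi(i+1)/\Phi(i)=e^{O(\zeta)}$. Let $L_1,L_2,\dots$ be independent with law
$\nu$, and let $I(d)$ be the least $j\ge0$ with $L_1+\dots+L_j\ge d$. Define
$$
\Psi(s,i)=\E\,\Phi\bigl(i+I(\ell-s)\bigr),\qquad
\tau_{s,i}(L)=\frac{\Psi(s+L,i+1)}{\Psi(s,i)},
$$
where $\tau_{s,i}$ is used only for $2i\le s<\ell$. Conditioning on $L_1$, and
using $|1+I(d-L)-I(d)|\le L$, we obtain a constant $C_0$ such that
\begin{equation}\label{eq:tau}
\sum_L\nu(L)\tau_{s,i}(L)=1,\qquad
e^{-C_0L\zeta}\le\tau_{s,i}(L)\le e^{C_0L\zeta}.
\end{equation}
The term of \eqref{eq:NJ} for $S$ with $i\ge1$ equals
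$\rho_*^\ell\,\PP(L_1+\dots+L_i=\ell)\,\Phi(i)/(2i)$. By
Proposition~\ref{prop:split}(i), we may keep only the terms with
$2i=(1-o(1))\ell$.

Consider a particle which, at position $s$ after $i$ jumps, jumps by $L$ with
probability $\nu(L)\tau_{s,i}(L)$. The factors $\tau$ telescope, so it lands on
$\ell$ with probability
$\sum_i\PP(L_1+\dots+L_i=\ell)\Phi(i)/\Psi(0,0)$. Lemma~\ref{lem:parity} applies
with $p=k/\sqrt m$. Since $\Lambda\ge c$, we get
\begin{equation}\label{eq:Supper}
N(C_\ell,S)\le(1+o(1))\frac{g^\ell}{2\ell}\,\Psi(0,0)
\bigl(1+(-1)^\ell e^{-\Lambda}\bigr).
\end{equation}

\noindent\textbf{Step 2: cycles of $G$ as sequences of blocks.}
Call $(\beta_1,\dots,\beta_i)$ \emph{complete} if these blocks are pairwise
disjoint paths whose sizes sum to $\ell$. Mark each $\ell$-cycle of $G$ by the
rule above. A cycle with $i\ge1$ marks yields a complete sequence in $2i\le\ell$
ways. Conversely, take a complete sequence containing $e$ vertices of $B$, and
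let $c_0,\dots,c_{i-1}$ be the values $c_{uv}$ at its $i$ cyclic junctions. The
marked vertices can be chosen in at least $\prod_j(c_j-j-e)$ ways. Summing the
probabilities of these markings gives
\begin{equation}\label{eq:cycles}
N(C_\ell,G)\ge\frac{\rho^\ell}{\ell}\sum_{\text{complete}}\
\prod_{j=1}^iw(\beta_j)\prod_{j=0}^{i-1}\Bigl(1-\frac{j+e}{c_j}\Bigr).
\end{equation}
Let $Y$ be $e$ plus the sum of $1-f_u$ over both ends $u$ of every block. Since
$c_{uv}\ge tf_uf_v$ and $\ell=o(t)$, the last product is at least
$t^{-i}(t)_i\exp(-C\ell Y/t)$.

\smallskip
\noindent\textbf{Step 3: a random sequence of blocks.}
We choose blocks one at a time until their total size is at least $\ell$. Suppose
that $i$ blocks have been chosen, with total size $s<\ell$ and vertex set $X$.
Put $h=|X|=s-i$ and $\tau=\tau_{s,i}$. For $L\le\ell$, put
$\varphi(L)=(r-h)_{L-1}/r^{L-1}$, so that $e^{-CL\zeta}\le\varphi(L)\le1$. For a
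block $\beta$ of size $L$ which is a path disjoint from $X$, define
$$
a(\beta)=
\begin{cases}
w(\beta)\,\tau(L)/\varphi(L),&\text{if $\beta$ is plain and $L\le\ell$},\\
w(\beta)\,e^{-C_0L\zeta},&\text{if $\beta$ is irregular}.
\end{cases}
$$
Set $a(\beta)=0$ in all other cases. The next block is $\beta$ with probability
$a(\beta)/\Sigma$, where $\Sigma=\sum_\beta a(\beta)$. Write $\mathbb Q$ for the
law of this process.

We estimate $\Sigma$. Each sequence in $A^{L-1}$ has weight at most $t\rho^{-L}$,
where sequences that are not walks have weight $0$. The shortfalls sum to
$\nu'(L)-w_L$. At least $(r-h)_{L-1}$ of the sequences consist of distinct
vertices outside $X$. Hence the available plain blocks of size $L\le\ell$ have
total weight at least $\nu'(L)\varphi(L)-(\nu'(L)-w_L)$. The plain blocks
therefore contribute to $\Sigma$ at least
$$
\sum_{L\le\ell}\tau(L)\Bigl(w_L-(\nu'(L)-w_L)\bigl(\varphi(L)^{-1}-1\bigr)\Bigr)
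\ge\sum_Lw_L-O(\gamma\zeta)-o(1/\ell).
$$
Here the sizes $L>\ell$ account for $o(1/\ell)$. We also used
Lemma~\ref{lem:blocks}(i) and the following consequence of \eqref{eq:tau}:
$$
\sum_Lw_L(\tau(L)-1)=\sum_L(w_L-\nu(L))(\tau(L)-1)=O(\gamma\zeta).
$$
Put $\xi(X)=\sum_{v\in X}\xi_v$. By Lemma~\ref{lem:blocks}(ii) and (iv), the
irregular blocks contribute at least
$1-\sum_Lw_L-O(\gamma\zeta+\sqrt{\gamma/k})-\xi(X)$. Thus
\begin{equation}\label{eq:normal}
\Sigma\ge1-O\bigl(\gamma\zeta+\sqrt{\gamma/k}\bigr)-o(1/\ell)-\xi(X).
\end{equation}
The terms of order $\gamma$ have cancelled because $w$ has total mass exactly
$1$.

The definition of $a$ and \eqref{eq:normal} show that $\Sigma=1+o(1)$ uniformly.
Given any history, a plain block is therefore chosen with probability at most
$2^{L+1}t\rho^{-L}$, and an irregular block with probability at most $2w(\beta)$.
By \eqref{eq:basic} and Lemma~\ref{lem:blocks}(ii) and (iii), one step increases
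$\xi(X)$ by $O(\gamma/k)$ and $Y$ by $O(\gamma)$ in expectation. There are at
most $\ell$ steps, and $t\ge k$. So the final values of $\ell\xi(X)$ and
$\ell Y/t$ have expectation $O(\Xi)$. Also $\ell\sqrt{\gamma/k}=\sqrt\Xi$. By
\eqref{eq:Xi}, \eqref{eq:normal} and Markov's inequality, with probability
$1-o(1)$ we have
\begin{equation}\label{eq:good}
e^{-C\ell Y/t}\prod\Sigma\ge e^{-o(\Gamma+1)},
\end{equation}
where the product is over all steps.

Given any history, the available blocks of size $3$ have total weight
$w_3-O(\zeta)\nu'(3)$. So the next size is $3$ with probability
$(1+o(1))\alpha/\sqrt m$. By Lemma~\ref{lem:blocks}(ii), the other hypotheses of
Lemma~\ref{lem:parity} hold with $p=\alpha/\sqrt m$. Hence the sequence produced
is complete with probability
$\frac12(1+(-1)^\ell e^{-\ell\alpha/\sqrt m})+o(1)$, which is bounded away from
$0$.

\smallskip
\noindent\textbf{Step 4: comparison.}
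Every block of a complete sequence satisfies
$a(\beta)\le w(\beta)\tau(L)/\varphi(L)$. The factors $\tau$ and $\varphi$
telescope, so
$$
\prod_{j=1}^iw(\beta_j)\ge\mathbb Q(\beta_1,\dots,\beta_i)\,
\frac{\Psi(0,0)}{\Phi(i)}\,\frac{(r)_{\ell-i}}{r^{\ell-i}}\prod\Sigma .
$$
Insert this in \eqref{eq:cycles}, and keep the complete sequences that satisfy
\eqref{eq:good}. Since $\ell^2\gamma/\sqrt m\le\Xi$, inequality \eqref{eq:gain}
gives
$$
N(C_\ell,G)\ge\frac{g^\ell}{2\ell}\,\Psi(0,0)\,e^{\Gamma-o(\Gamma+1)}
\bigl(1+(-1)^\ell e^{-\ell\alpha/\sqrt m}\bigr).
$$
The proposition now follows from \eqref{eq:Supper}.
\end{proof}

We turn to the second case, $\pi=o(1/k)$. For short cycles we use spectral
moments, as in \cite{LLS}, after removing the vertices of large degree.

\begin{proposition}\label{prop:short}
Suppose that $\ell^2\pi=o(1)$. Then $2\ell N(C_\ell,G)\ge(1-o(1))g^\ell$ for even
$\ell$, and $2\ell N(C_\ell,G)\ge(1-o(1))(1-e^{-\Lambda})g^\ell$ for odd $\ell$.
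\end{proposition}

\begin{proof}
Let $Y$ be the set of vertices of degree greater than $\sqrt\pi\,m$, so that
$|Y|\le2/\sqrt\pi$. Let $G'=G-Y$ have $m'$ edges, adjacency matrix $\bA'$ and
spectral radius $\rho'$. Restricting $x$ to $G'$ gives
$\rho'\ge\rho(1-2\pi|Y|)$, whence $\rho'^\ell=(1-o(1))\rho^\ell$. Moreover
$\rho^2-\rho'^2\le8\pi|Y|m\le\frac12\sqrt\pi\,|Y|m\le m-m'$, so
$\rho'^2-m'\ge\rho^2-m$.

Put $\theta_j=\lambda_j/\rho$, and let $y^1=x,y^2,\dots$ be corresponding
orthonormal eigenvectors. For even $i\ge2$,
$$
\rho^{-i}\bA^i(v,v)+\rho^{-i-1}\bA^{i+1}(v,v)
=\sum_j\theta_j^i(1+\theta_j)(y^j_v)^2 .
$$
At most two of the $\theta_j$ exceed $0.9$ in absolute value. By
Lemma~\ref{lem:second}, those greater than $0.9$ contribute $O(\pi)$. Since
$\sum_j\theta_j^2(y_v^j)^2=d(v)/\rho^2$, the others contribute at most
$$
\bigl(2(0.9)^{i-2}+\theta_n^{i-2}(1+\theta_n)\bigr)\,d(v)/\rho^2 .
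$$
These coefficients have a bounded sum over even $i$. Therefore
$$
\sum_{i=2}^{\ell}\rho^{-i}\max_{v\notin Y}\bA^i(v,v)=O(\ell\pi+\sqrt\pi)=o(1/\ell).
$$
A closed $\ell$-walk with a repeated vertex splits, at one of its $\ell$
positions, into closed walks of lengths $i$ and $j=\ell-i$, both at least $2$. If
$\ell$ is odd, we may take $j$ odd. So the number of such walks in $G'$ is
\begin{equation}\label{eq:degenerate}
o(1)\cdot\max_j\rho^{\ell-j}\tr(\bA'^j).
\end{equation}
For even $\ell$ this is $o(\rho^\ell)$, while $\tr(\bA'^\ell)\ge\rho'^\ell$, and
we are done.

Let $\ell$ be odd. Let $\theta$ range over the eigenvalues of $\bA'/\rho'$ other
than the first, and put $\omega=\sum\theta^2=2m'/\rho'^2-1$. By
\eqref{eq:surplus}, $\omega\le1-(2-o(1))k/\sqrt m$. For odd $j\ge3$,
$$
\rho'^{-j}\tr(\bA'^j)=1-\omega+\sum\theta^2(1+\theta^{j-2}).
$$
For odd $j\le\ell$ and $|\theta|\le1$ we have
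$1+\theta^{j-2}\le2(1+\theta^{\ell-2})$. Hence \eqref{eq:degenerate} is
$o(\tr(\bA'^\ell))$. Finally,
$\tr(\bA'^\ell)\ge\rho'^\ell(1-\omega^{\ell/2})\ge(1-o(1))(1-e^{-\Lambda})g^\ell$.
\end{proof}

For longer cycles, Proposition~\ref{prop:split}(ii) leaves room for a loss of
$e^{o(\ell\zeta)}$. We first treat graphs with a spectral gap. The next lemma
does not use the assumptions $e(G)=m$ and $\rho>g$.

\begin{lemma}\label{lem:gap}
Suppose that $\rho^2\ge e(G)$, $\pi=o(1/k)$ and $\ell\zeta\to\infty$, and that
$|\lambda_j|\le(1-c\zeta)\rho$ for all $j\ge2$. Then
$2\ell N(C_\ell,G)\ge\rho^\ell e^{-o(\ell\zeta)}$.
\end{lemma}

\begin{proof}
Choose an integer $s$ with $s\zeta\to\infty$, $s=o(\ell)$ and $s\ell\pi=o(1)$.
Start the Perron walk at $u$, and consider the $\chi^2$-divergence of its law at
time $s$ from the stationary law. Its average over a stationary choice of $u$ is
at most $\sum_{j\ge2}(\lambda_j/\rho)^{2s}=o(1)$. So there is $\epsilon=o(1)$
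such that the total variation distance is at most $\epsilon$ for all $u$ outside
a set of stationary measure at most $\epsilon$. Call these vertices $u$
\emph{typical}.

Call a path \emph{good} if both its ends are typical and, with probability at
least $0.99$, two independent Perron walks of $4s$ steps from its ends extend it
to a path. By reversibility and \eqref{eq:collision}, a single vertex chosen from
the stationary law is good with probability $1-o(1)$.

We claim that extending a good path $P$ with at most $\ell$ vertices by $2s$
steps at each end gives a good path with probability at least $1/2$. Run both
walks for $6s$ steps, and consider a collision involving a time after $2s$. From
time $s$ on, the two walks are within $2\epsilon$ of independent stationary
walks. So a collision between two times after $s$ has probability
$O(\epsilon+s^2\pi)$. The positions at time $s$ are typical with probability
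$1-O(\epsilon)$. If they are, then given the first $s$ steps, the walks from time
$2s$ on are again within $2\epsilon$ of stationary walks. So they meet $P$ or the
first $s$ steps with probability $O(\epsilon+s\ell\pi)$. Thus a collision
involving a time after $2s$ has probability $o(1)$. By Markov's inequality, its
conditional probability given the first $2s$ steps is at most $0.01$, except with
probability $o(1)$. The first $2s$ steps give a path with probability at least
$0.99$, and its ends are typical with probability $1-o(1)$. This proves the
claim.

Start from a stationary vertex and extend $j$ times, where $j$ is chosen so that
$2s\le\ell-1-4sj<6s$. We obtain a good path with probability at least $2^{-j-1}$.
Extend each of its ends by between $s$ and $3s$ further steps, so that the total
length is $\ell-1$. Given the good path, let $\mu(u,v)$ be the probability that
the result is a path with ends $u,v$. Then
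$\sum_{u,v}(x_u^2x_v^2-\mu(u,v))_+\le0.01+2\epsilon$. On the support of $x$, put
$p(u,v)=\bA(u,v)/(\rho x_ux_v)$. We have $\sum x_u^2x_v^2\,p(u,v)=1$ and
$\sum x_u^2x_v^2\,p(u,v)^2\le2$. By the Cauchy--Schwarz inequality,
$$
\sum_{u,v}\mu(u,v)p(u,v)\ge1-\sqrt{2(0.01+2\epsilon)}\ge\tfrac12 .
$$
The whole experiment follows a given walk of length $\ell-1$ from $u$ to $v$ with
probability $x_ux_v\rho^{1-\ell}$, and multiplying this by $p(u,v)$ gives
$\bA(u,v)\rho^{-\ell}$. Hence $2\ell N(C_\ell,G)\rho^{-\ell}\ge2^{-j-2}$. Finally,
$j\le\ell/s=o(\ell\zeta)$.
\end{proof}

\begin{lemma}\label{lem:bip}
Suppose that $\pi=o(1/k)$, $\ell\zeta\to\infty$ and $\lambda_n=-(1-\eta)\rho$
with $\eta=o(\zeta)$. Then $N(C_\ell,G)\ge\ell^{-1}\rho^\ell e^{-o(\ell\zeta)}$
for even $\ell$, and $N(C_\ell,G)\ge k\rho^{\ell-1}e^{-o(\ell\zeta)}$ for odd
$\ell$.
\end{lemma}

\begin{proof}
Since $\lambda_n^2\le2m-\rho^2$, inequality \eqref{eq:surplus} gives
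$\eta\ge(1-o(1))k/\sqrt m$. The signs of an eigenvector for $\lambda_n$ define a
bipartite subgraph of spectral radius $\sigma\ge|\lambda_n|$, and
$\sigma^2\le m\le\rho^2$. By Lemma~\ref{lem:rectangle}, there are disjoint sets
$A,B$ of sizes $a,b$ with
$$
q:=\dist(G,K_{A,B})\le4(m-\sigma^2)\le8\eta\rho^2,\qquad ab=\rho^2(1+O(\eta)).
$$
By Lemma~\ref{lem:perturb}, each of $A$ and $B$ carries $1/2+o(1)$ of $\|x\|^2$.
So $a/k\to\infty$ and $b/k\to\infty$.

Fix a small constant $\epsilon>0$. Let $\mu_u$ be the number of non-neighbours of
$u$ in $B$, and put $A^\circ=\{u\in A:\mu_u\le\epsilon b/2\}$. Then
$|A^\circ|=a(1-O(\eta))$, and the average of $\mu_u/b$ over $A^\circ$ is
$O(\eta)$. Suppose that $\ell=2j$. Choose a sequence of $j$ distinct vertices of
$A^\circ$. Between cyclically consecutive vertices $u,v$ we can insert an unused
vertex of $B$ in at least $b-\mu_u-\mu_v-\ell$ ways. By Jensen's inequality,
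$$
\ell N(C_\ell,G)\ge(ab)^j\exp\bigl(-O(\ell\eta+\ell^2/a+\ell^2/b)\bigr)
=\rho^\ell e^{-o(\ell\zeta)} .
$$

Now suppose that $\ell=2j+1$. Let $A^*$ be the set of vertices of $G$ with at
least $\epsilon b$ neighbours in $B$, and let $B^*$ be the set of those with at
least $\epsilon a$ neighbours in $A$. We use triangles to find many edges inside
one of these sets. Since
$\tr(\bA^3)\ge\rho^3-|\lambda_n|^3-(2\eta\rho^2)^{3/2}\ge\eta\rho^3$, there are
at least $\eta\rho^3/6$ triangles. Call an edge \emph{ordinary} if it joins
$A\cap A^*$ to $B\cap B^*$. At most $3q$ edges are not ordinary, and they span
$O(q^{3/2})=o(\eta\rho^3)$ triangles. A vertex $z\notin A^*\cup B^*$ meets no
ordinary edge. If it has $d_A$ neighbours in $A$ and $d_B$ neighbours in $B$, it
forms at most $d_Ad_B\le\epsilon\sqrt{ab}\,(d_A+d_B)/2$ triangles with ordinary
edges. In total this gives at most $3\epsilon q\sqrt{ab}\le\eta\rho^3/12$
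triangles, if $\epsilon$ is small enough. Every remaining triangle consists of an
edge inside $A^*$ and a vertex of $B$, or of an edge inside $B^*$ and a vertex of
$A$. By symmetry we may assume that $e(G[A^*])\ge c\eta\rho^3/b\ge cka$.

For each edge $uv$ inside $A^*$, choose a sequence of $j-1$ distinct vertices of
$A^\circ\setminus\{u,v\}$. Insert $j$ vertices of $B\setminus\{u,v\}$ to obtain a
path from $v$ to $u$. The first and last insertions each have at least
$\epsilon b/4$ choices, and the others are counted as before. This gives at least
$k(ab)^je^{-o(\ell\zeta)}$ cycles, counted with multiplicity. An odd cycle has an
edge that does not join $A$ to $B$, and in our construction every such edge meets
$\{u,v\}$. So the multiplicity is bounded, and the lemma follows.
\end{proof}

\begin{corollary}\label{cor:long}
If $\pi=o(1/k)$ and $\ell^2/k\to\infty$, then eventually
$N(C_\ell,G)\ge N(C_\ell,S)$.
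\end{corollary}

\begin{proof}
By Proposition~\ref{prop:split}(ii), we have
$N(C_\ell,S)\le\ell^{-1}g^\ell e^{-\ell\zeta/9}$. For odd $\ell$ we also have
$N(C_\ell,S)\le kg^{\ell-1}e^{-\ell\zeta/9}$. Pass to a subsequence along which
each of $1-\lambda_2/\rho$ and $1+\lambda_n/\rho$ is either $o(\zeta)$ or at
least $c\zeta$. If both are at least $c\zeta$, apply Lemma~\ref{lem:gap}. If
$1+\lambda_n/\rho=o(\zeta)$, apply Lemma~\ref{lem:bip}.

If $1-\lambda_2/\rho=o(\zeta)$, then Lemma~\ref{lem:second} gives a subgraph $G'$
with at most $m/2$ edges and $\rho(G')\ge(1-o(\zeta))\rho$. The squares of its
other eigenvalues sum to at most $m-\rho(G')^2=o(m)$. By Lemma~\ref{lem:deloc},
the squares of its Perron entries are $O(m^{-1/2})=o(1/k)$. So
Lemma~\ref{lem:gap} applies to $G'$, and
$\rho(G')^\ell\ge\rho^\ell e^{-o(\ell\zeta)}$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
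The graph $S=S_{k+1}$ has no cycle of length greater than $2k+2$, so we may
assume that $\ell\le2k+2$. Suppose that one of the two assertions fails for some
$\varepsilon>0$ and every $\delta>0$. Then there is a sequence of counterexamples
satisfying \eqref{eq:standing}. Pass to a subsequence along which the parity of
$\ell$ is constant and each of $k\pi$, $\zeta$, $\Lambda$ and $\ell^2/k$ has a
limit in $[0,\infty]$. To reach a contradiction, it suffices to prove that
\begin{equation}\label{eq:goal}
N(C_\ell,G)\ge(1-o(1))N(C_\ell,S),
\end{equation}
except that, when $\ell$ is even and $\ell^2=O(k)$, we may replace $S$ by any
$S_r$.

\smallskip
\noindent\textbf{Case 1: $\pi=o(1/k)$.}
If $\ell^2/k\to\infty$, then Corollary~\ref{cor:long} gives \eqref{eq:goal}.
Otherwise $\ell^2\pi=o(1)$, and Proposition~\ref{prop:short} applies. For odd
$\ell$ it gives \eqref{eq:goal}, by Proposition~\ref{prop:split}(ii). For even
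$\ell$, take $r=\lfloor g\rfloor+1$. Then $t_r=1$ and
$$
2\ell N(C_\ell,S_r)=(r+1)_\ell\le(1+o(1))g^\ell\le(1+o(1))\,2\ell N(C_\ell,G).
$$

\noindent\textbf{Case 2: $\pi\ge c/k$.}
If $\Lambda=o(1)$ or $\zeta\ge c$, then Proposition~\ref{prop:direct} gives
\eqref{eq:goal}. Otherwise Proposition~\ref{prop:renewal} applies, with
$(1-o(1))k\le\alpha\le r$. We may assume that $(r-k)/k$ has a limit. If $\ell$ is
odd, or if $r-k=o(k)$, the fraction in that proposition is at least $1-o(1)$, and
\eqref{eq:goal} follows.

It remains to consider even $\ell$ with $r-k\ge ck$. The fraction is then at
least $1/2$. If $\ell^2/k\to\infty$, then $\Gamma\to\infty$, and \eqref{eq:goal}
follows again. If $\ell^2=O(k)$, then Proposition~\ref{prop:split}(ii), applied
to both $S$ and $S_r$, gives
$$
N(C_\ell,G)\ge(1-o(1))\frac{g^\ell}{2\ell}\bigl(1+e^{-\ell r/\sqrt m}\bigr)
e^{-\ell(\ell-2)/(8r)}\ge(1-o(1))N(C_\ell,S_r).
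$$
This completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:odd}]
Passing to subsequences, we may assume that $k$ is fixed or that $k\to\infty$.
The first case is \eqref{eq:LLS}. In the second, Theorem~\ref{thm:main} and
\eqref{eq:NJ} show that the minimum is $(1+o(1))\frac12(k+1)!\,(T)_k$. Put
$T_0=(m-\binom k2)/(k+1)$. By \eqref{eq:model}, $T=T_0(1+O(m^{-1/2}))$, and hence
$(T)_k=(1+o(1))(T_0)_k$. Finally,
$\frac12(k+1)!=(1+o(1))\lceil k^2/2\rceil(k-1)!$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:even}]
Here $\Lambda=o(1)$, so $g^\ell=(1+o(1))m^{\ell/2}$. By
Proposition~\ref{prop:split}(ii),
$2\ell N(C_\ell,S)=(2+o(1))e^{-\ell^2/(8k)}m^{\ell/2}$. This graph and
$S_{\lfloor g\rfloor+1}$ give the upper bound. The lower bound follows from
Proposition~\ref{prop:direct} when $\pi\ge c/k$, and from
Proposition~\ref{prop:short} when $\pi=o(1/k)$.
\end{proof}

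\end{document}
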